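\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\syl}[2]{{\rm Syl}_{#1}(#2)}
\newcommand{\V}[1]{{\rm V}(#1)}
\newcommand{\cE}{\bar{\rm E}}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[The complement of the degree graph is bipartite]{A direct proof that the character degree graph of a solvable group has bipartite complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhlaghi, Casolo, Dolfi, Khedri and Pacifici proved that the complement of the character degree graph of a finite solvable group is bipartite. We give a short proof, which orients edges of the complement and reads off a bipartition. It uses neither a minimal counterexample nor the classification of linear actions on which the original argument rests, and it quotes only textbook results. P\'alfy's three-vertex theorem is obtained as a special case.
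\end{abstract}

\maketitle

\section{Introduction}

Much of the arithmetic of the character degrees of a finite group $G$ is recorded by its \emph{character degree graph} $\Delta(G)$. The vertex set $\V G$ consists of the primes dividing $\chi(1)$ for some $\chi\in\irr G$, and distinct primes $p$ and $q$ are joined when some $\chi(1)$ is a multiple of $pq$. We write $\bar\Delta(G)$ for the complementary graph, and refer to \cite{Lew} for background.

For solvable $G$, P\'alfy \cite{P} showed that $\bar\Delta(G)$ has no triangles. Akhlaghi, Casolo, Dolfi, Khedri and Pacifici \cite{ACDKP} strengthened this as follows.

\begin{thmA}
If $G$ is a finite solvable group, then $\bar\Delta(G)$ is bipartite. Equivalently, it has no cycle of odd length.
\end{thmA}

The two parts of a bipartition are cliques of $\Delta(G)$, which gives their corollary.

\begin{corB}
If $G$ is a finite solvable group, then $\V G$ is a union of two cliques of $\Delta(G)$. In particular, $|\V G|$ is at most twice the clique number of $\Delta(G)$.
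\end{corB}

These results are now basic tools for deciding which graphs occur as $\Delta(G)$; see for example \cite{LS}.

The proof in \cite{ACDKP} reduces a minimal counterexample to two configurations for the Fitting subgroup, and then treats triangles and longer cycles separately. It relies on Lemmas~3.6--3.9 of \cite{CDPS}. Behind these lies the classification of the solvable linear groups in which every nonzero vector is fixed by exactly one Sylow $q$-subgroup (see \cite[Lemma~4.4]{L} and \cite{C}). The extension to arbitrary finite groups in \cite{ACDPS} uses the same kind of reduction and the same classification.

The proof given here needs neither. We attach a normal subgroup $U_p$ to each vertex $p$, and we direct an edge $\{p,q\}$ of $\bar\Delta(G)$ from $p$ to $q$ when the Sylow $q$-subgroups of $G/U_p$ are not normal. A Frattini argument shows that no vertex both receives and emits an arrow. The edges left undirected form stars, and the two ends of such an edge cannot both emit arrows. A bipartition can then be written down.

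Several ingredients come from earlier work. The subgroups $U_p$ and the inertia group argument of Lemma~\ref{inertia} occur in the proofs of \cite[Lemmas~3.1 and 3.3]{ACDKP}. The count in Lemma~\ref{count}, and its combination with primitive prime divisors, are standard (see \cite{C,CDPS,ACDPS}), and a Frattini argument for such a prime appears in \cite[Proposition~3.2]{ACDPS}. In Lemma~\ref{tails}, the commutator argument is adapted from the last paragraph of the proof of Theorem~A in \cite{ACDKP}, and the comparison of two modules is a variant of \cite[Lemma~3.8]{CDPS}. Our contribution is the orientation, together with the observation that these elementary means suffice to control it.

\section{Notation and preliminary results}

All groups are finite. The edge set of $\bar\Delta(G)$ is denoted by $\cE(G)$. If $X$ is abelian, then $\widehat X=\irr X$ is its dual group; a group acting on $X$ acts on $\widehat X$ with the same kernel. A prime $t$ is a \emph{primitive prime divisor} for $(\ell,a)$ if it divides $\ell^a-1$ but no $\ell^j-1$ with $0<j<a$.

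Besides elementary group theory (including coprime action) and Clifford theory (including Gallagher's theorem), we use four classical facts.

\begin{enumerate}[\upshape (I)]
\item (It\^o; \cite[12.34]{Is}.) If $G$ is solvable, then $p\notin\V G$ if and only if $G$ has an abelian normal Sylow $p$-subgroup.
\item (\cite[13.28 and 8.16]{Is}.) Let $P$ be a normal Sylow subgroup of a solvable group $I$, let $N\nor I$ with $N\le P$, and let $\lambda\in\irr N$ be $I$-invariant. Then some irreducible character of $P$ lying over $\lambda$ extends to $I$.
\item (P.~Hall; \cite[Theorem~9.3.1]{H}.) The number of Sylow $q$-subgroups of a solvable group is a product of prime powers, each congruent to $1$ modulo $q$.
\item (Zsigmondy; \cite[Theorem~6.2]{MW}.) If $\ell$ is a prime, $a\ge3$ and $\ell^a\ne2^6$, then there is a primitive prime divisor for $(\ell,a)$.
\end{enumerate}

The first lemma is well known.

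\begin{lemma}\label{field}
Let $H\le{\rm GL}_a(\ell)$ with $\ell$ prime, let $t$ be a primitive prime divisor for $(\ell,a)$, and let $T\neq1$ be a $t$-subgroup of $H$. Then $T$, $\cent HT$ and $\norm HT/\cent HT$ are cyclic.
\end{lemma}

\begin{proof}
As $t\ne\ell$ and $t\nmid|{\rm GL}_j(\ell)|$ for $j<a$, Maschke's theorem shows that $\zent T$ is irreducible. By the theorems of Schur and Wedderburn, the matrices commuting with $\zent T$ form a finite field $F$. Since $T\subseteq F$, these are exactly the matrices commuting with $T$. Hence $T\le\cent HT\le F^\times$, and $\norm HT/\cent HT$ embeds in ${\rm Aut}(F)$.
\end{proof}

Let $H$ act on an abelian group $V\ne1$. We say that $(H,V)$ \emph{satisfies $\mathcal N_q$} if $H$ has more than one Sylow $q$-subgroup and each nontrivial element of $V$ is fixed by exactly one of them. The next lemma contains all that we need about this condition.

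\begin{lemma}\label{count}
Let $(H,V)$ satisfy $\mathcal N_q$, where $H$ is solvable and $V$ is an elementary abelian $\ell$-group of order $\ell^a$. Set $C=\cent HV$ and $n=|\syl qH|$.
\begin{enumerate}[\upshape (a)]
\item $C$ normalizes every Sylow $q$-subgroup of $H$, and $(H/C,V)$ satisfies $\mathcal N_q$.
\item $a\ge2$, and $n$ divides $|V|-1$.
\item If $a=2$, then $q=\ell\le3$ and $H/C$ contains ${\rm SL}_2(\ell)$. If $|V|=2^6$, then $q=\ell=2$. In all other cases, $n$ is divisible by a primitive prime divisor for $(\ell,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C$ normalizes the unique Sylow $q$-subgroup fixing a given $v\neq1$. Being normal in $H$, it normalizes all of them. Thus $Q\mapsto QC/C$ is a bijection from $\syl qH$ to $\syl q{H/C}$, and (a) follows.

The $n$ conjugate subgroups $\cent VQ$, for $Q\in\syl qH$, partition the nontrivial elements of $V$. Therefore
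\[
n=\frac{\ell^a-1}{\ell^b-1}\qquad\text{with } 0<b<a.
\]
This gives (b) and, by (IV), the last assertion of (c).

If $a=2$, then $n=\ell+1\equiv1\pmod q$, so $q=\ell$. Hence $H/C$ contains all $\ell+1$ Sylow $\ell$-subgroups of ${\rm GL}_2(\ell)$. These generate ${\rm SL}_2(\ell)$, and solvability gives $\ell\le3$. If $|V|=2^6$, then $n\in\{9,21,63\}$ has $3$-part $3$ or $9$, so $q=2$ by (III).
\end{proof}

From now on, $G$ is a fixed solvable group. Let $p\in\V G$ and $P\in\syl pG$. We call the vertex $p$ \emph{normal} if $P\nor G$. We define a subgroup $U_p\nor G$, and certain sections of $G$ called \emph{$p$-factors}, as follows.
\begin{itemize}
\item If $p$ is not normal, $U_p$ is the smallest normal subgroup of $G$ such that $G/U_p$ has a normal Sylow $p$-subgroup; that is, $U_p={\bf O}^p({\bf O}^{p'}(G))$. A $p$-factor is a nontrivial abelian quotient $U_p/W$ with $W\nor G$.
\item If $p$ is normal, $U_p=P$. A $p$-factor is a chief factor of $G$ of the form $P'/W$.
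\end{itemize}
We have $U_p\ne1$ in the first case, and $P'\ne1$ in the second by (I). So there is always a $p$-factor which is a chief factor of $G$. In both cases $U_pP\nor G$, and $U_p$ centralizes every $p$-factor.

\begin{lemma}\label{inertia}
Let $p\in\V G$, let $P\in\syl pG$, and let $X$ be a $p$-factor.
\begin{enumerate}[\upshape (a)]
\item If $p$ is not normal, then $[X,P]=X$, $p\nmid|X|$ and $\cent XP=1$.
\item If $\{p,q\}\in\cE(G)$, then the Sylow $q$-subgroups of $G/U_p$ are abelian, and every nontrivial $\lambda\in\widehat X$ is fixed by exactly one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $X=U_p/W$ and $W_1/W=[X,P]=[X,U_pP]$, so that $W_1\nor G$. The Sylow subgroup $PW_1/W_1$ is normal in $U_pP/W_1$, hence in $G/W_1$. The definition of $U_p$ gives $W_1=U_p$, that is, $[X,P]=X$. The Sylow $p$-subgroup $S$ of $X$ then satisfies $[S,P]=S$, so $S=1$. Now $\cent XP=1$ by coprime action.

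(b) We compute in $G/W$, where $W$ is the denominator of $X$, and omit $W$ from the notation. Let $I$ be the inertia group of $\lambda\ne1$. We claim that there is $\psi\in\irr I$ over $\lambda$ such that $\psi_{U_p}$ is irreducible and $p$ divides $|G:I|\,\psi(1)$.

If $p$ is normal, take the extension $\psi$ given by (II). It has degree divisible by $p$, because $\lambda$ is a nontrivial character of $P'$. If $p$ is not normal, then $\norm GP$ complements $X=U_p$, by the Frattini argument and (a). So the linear character $\lambda$ has an extension $\psi$ to $I$. Also $p$ divides $|G:I|$, since by (a) no Sylow $p$-subgroup fixes $\lambda$. This proves the claim.

For every $\beta\in\irr{I/U_p}$, Gallagher's theorem and the Clifford correspondence show that $(\psi\beta)^G$ is irreducible. Its degree $|G:I|\,\psi(1)\beta(1)$ is divisible by $p$, and hence not by $q$. Thus $q\nmid|G:I|$ and, by (I), $I/U_p$ has an abelian normal Sylow $q$-subgroup. This proves (b).
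\end{proof}

\section{Proof of Theorem A}

For $\{p,q\}\in\cE(G)$, write $p\to q$ if the Sylow $q$-subgroups of $G/U_p$ are not normal. A vertex is a \emph{tail} if some arrow starts at it, and a \emph{head} if some arrow ends at it. By Lemma~\ref{inertia}(b),
\begin{equation}\label{arrow}
\text{if $p\to q$, then $(G/U_p,\widehat X)$ satisfies $\mathcal N_q$ for every $p$-factor $X$.}
\end{equation}
An edge $\{p,q\}\in\cE(G)$ is \emph{flat} if neither $p\to q$ nor $q\to p$. For example, $3\to2$ in ${\rm Sym}(4)$, while $\{2,3\}$ is flat in ${\rm SL}_2(3)$.

We prove three lemmas about this partial orientation. The first describes the flat edges.

\begin{lemma}\label{flat}
A flat edge has exactly one normal end $p$. If $q$ is its other end and $P\in\syl pG$, then $P'\le U_q\le P$. Neither $p$ nor $q$ is a head, and $q$ lies on no other flat edge.
\end{lemma}

\begin{proof}
Let $\{p,q\}$ be flat, $P\in\syl pG$ and $Q\in\syl qG$. By Lemma~\ref{inertia}(b), $QU_p/U_p$ is abelian and normal in $G/U_p$, and likewise $PU_q/U_q$ in $G/U_q$.

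If both ends are normal, then $Q\simeq QP/P$ is abelian, contrary to (I). If neither is normal, then $U_q\le U_p\le U_q$, so a $p$-factor $X$ is also a $q$-factor. By Lemma~\ref{inertia}(b), some Sylow $q$-subgroup fixes a nontrivial character of $X$, contrary to Lemma~\ref{inertia}(a) for $q$.

So we may assume that $p$ is normal and $q$ is not. Then $U_q\le U_p=P$, and $P/U_q$ is abelian. In particular $p$ is the only prime divisor of $|U_q|$, so $q$ determines the edge.

A normal vertex is clearly not a head. Suppose that $r\to q$, and let $X$ be an $r$-factor which is a chief factor of $G$. The normal $p$-subgroup $U_q$ centralizes $X$, so $G/\cent GX$ has a normal Sylow $q$-subgroup. This contradicts \eqref{arrow} and Lemma~\ref{count}(a).
\end{proof}

\begin{lemma}\label{nopath}
No vertex is both a head and a tail.
\end{lemma}

\begin{proof}
Suppose that $p\to q\to r$. Let $V$ be the dual of a $p$-factor which is a chief factor of $G$. Write $|V|=\ell^a$ with $\ell$ prime, and set $C=\cent GV$ and $H=G/C$. By \eqref{arrow} and Lemma~\ref{count}(a), $(H,V)$ satisfies $\mathcal N_q$. As a quotient of $G/U_p$, the group $H$ has a normal Sylow $p$-subgroup and abelian Sylow $q$-subgroups.

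Since the latter are not normal, $q$ is not a normal vertex and $U_q\not\le C$. Choose a chief factor $X=U_q/W$ of $G$ with $U_q\cap C\le W$. Then $X$ is a $q$-factor, and it is $G$-isomorphic to the chief factor $K/L$ of $H$, where $K=U_qC/C$ and $L=WC/C$. Since $q\to r$, Lemma~\ref{count} applies to $\widehat X$. It shows that $X$ is not cyclic, and that the quotient $G/\cent GX$ of $H$ has non-normal Sylow $r$-subgroups. In particular $r\ne p$, and $r$ divides $|H|$.

Let $Q\in\syl qH$ and $n=|\syl qH|$. As $KQ\nor H$, we have $n=|K:\norm KQ|$. By Lemma~\ref{inertia}(a), $K/L$ is a $q'$-group and $\cent{K/L}Q=1$. Hence $[\norm KQ,Q]\le K\cap Q\le L$, which forces $\norm KQ\le L$. Thus
\[
|X|\ \text{ divides }\ n,\qquad\text{and}\qquad n\ \text{ divides }\ |K|.
\]
We now go through the three cases of Lemma~\ref{count}(c) for $(H,V)$.

Suppose that a primitive prime divisor $t$ for $(\ell,a)$ divides $n$, and let $T\in\syl tK$. Then $T\ne1$, and $T$ is cyclic by Lemma~\ref{field}. The noncyclic chief factor $K/L$ is therefore not a $t$-group, so $T\le L$. The Frattini argument gives $H=L\norm HT$, and $H/L$ is metacyclic by Lemma~\ref{field}. But then its chief factor $K/L$ is cyclic, a contradiction.

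Suppose that $a=2$. Then $\ell\le3$, so $|V||H|$ has no prime divisors other than $2$ and $3$. However, $p$ divides $|V|$ if $p$ is normal, and divides $|H|$ otherwise, by Lemma~\ref{inertia}(a). So the three distinct primes $p,q,r$ divide $|V||H|$, a contradiction.

Finally, suppose that $|V|=2^6$. Then $q=2$, and $|X|$ divides $63$, so $|X|=9$. By Lemma~\ref{count}(c) applied to $\widehat X$, the quotient $G/\cent GX$ of $H$ contains ${\rm SL}_2(3)$. This is impossible, as $H$ has abelian Sylow $2$-subgroups.
\end{proof}

\begin{lemma}\label{tails}
The two ends of a flat edge are not both tails.
\end{lemma}

\begin{proof}
Let $\{p,q\}$ be flat with $p$ normal, and suppose that $p\to r$ and $q\to s$ (possibly $r=s$). Let $P\in\syl pG$ and $Q\in\syl qG$, so that $P'\le U_q\le P$ by Lemma~\ref{flat}. Choose a $p$-factor $M=P'/W$, and set
\[
Y=U_q/W,\qquad X=Y/M=U_q/P'.
\]
Note that $M$ is elementary abelian and $Y'\le M\le\zent Y$.

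We first show that $Q$ fixes every $\theta\in\irr Y$ whose kernel does not contain $M$. An irreducible character of $G/W$ lying over $\theta$ does not have $M$ in its kernel, so the irreducible constituents of its restriction to $P/W$ are nonlinear. Its degree is thus divisible by $p$, and hence not by $q$. So the stabilizer of $\theta$ in $G$ contains a Sylow $q$-subgroup of $G$. As it also contains $U_q$, it contains the normal subgroup $U_qQ$, as required.

It follows that $Y\neq M$: otherwise $Y$ would be a $q$-factor centralized by $Q$, contrary to Lemma~\ref{inertia}(a). Hence $X$ is a $q$-factor, and $\cent XQ=1$.

Next we claim that
\begin{equation}\label{comm}
[x,Y]=M\qquad\text{for every } x\in Y\setminus M.
\end{equation}
If this fails for $x$, choose $1\ne\lambda\in\widehat M$ which is trivial on $[x,Y]$. Let $g\in Q$, and let $\theta\in\irr Y$ lie over $\lambda$. A representation affording $\theta$ maps $x$ to a scalar matrix. Since $\theta(x^g)=\theta(x)$, it maps $x^g$ to the same matrix. Thus $x^{-1}x^g$ lies in the kernel of every such $\theta$, and so in $\ker(\lambda^Y)\le M$. This gives $xM\in\cent XQ=1$, a contradiction.

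By \eqref{comm}, for $x\in Y\setminus M$ the map $yM\mapsto[x,y]$ is a homomorphism of $X$ onto $M$. Its kernel contains $xM$, so $|M|<|X|$. Also $[x^p,y]=[x,y]^p=1$ for all $y\in Y$, so $x^p\in M$ by \eqref{comm}. Thus $X$ is elementary abelian, say of order $p^a$. Moreover $\cent GX\le\cent GM$, because $M=Y'$ and a commutator in $Y$ depends only on the images of its entries in $X$.

Now set $H=G/\cent GX$, which is a quotient of $G/P$, and let $L=\cent GM/\cent GX$. Since $q\to s$, the pair $(H,\widehat X)$ satisfies $\mathcal N_s$. Here $s\ne p$, as $p$ is not a head. By Lemma~\ref{count}(c), some primitive prime divisor $t$ for $(p,a)$ divides $|H|$. It does not divide $|H/L|$, because $|M|<|X|$. So $L$ contains a Sylow $t$-subgroup $T\neq1$ of $H$, and $H=L\norm HT$. By Lemma~\ref{field}, $L\cent HT/L$ is a cyclic normal subgroup of $H/L$.

Let $R\in\syl rH$. Since $p\to r$, we may apply Lemma~\ref{count}(a) to $(G/P,\widehat M)$. It shows that $L$ normalizes $R$, and that $RL/L$ is not normal in $H/L$. In particular $r$ divides $|H/L|$, so $r\ne t$. The coprime action of $T$ on $R$ now gives
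\[
R=[R,T]\,\cent RT\le L\cent HT.
\]
Thus $RL/L$ lies in a cyclic normal subgroup of $H/L$, and is normal after all. This contradiction proves the lemma.
\end{proof}

We can now prove Theorem~A, in a form that names the bipartition.

\begin{theorem}
Let $G$ be a solvable group. On each flat edge $\{p,q\}$, with $p$ its normal end, select $q$ if $p$ is a tail, and select $p$ otherwise. Let $\mathcal B$ consist of all heads and all selected vertices. Then every edge of $\bar\Delta(G)$ has exactly one end in $\mathcal B$. In particular, $\bar\Delta(G)$ is bipartite and has no cycle of odd length.
\end{theorem}

\begin{proof}
By Lemmas~\ref{nopath} and~\ref{tails}, no member of $\mathcal B$ is a tail. So if $p\to q$, then $q\in\mathcal B$ and $p\notin\mathcal B$.

Let $\{p,q\}$ be flat, with $p$ normal. By Lemma~\ref{flat}, neither end is a head, and $q$ lies on no other flat edge. Hence $q\in\mathcal B$ exactly when $p$ is a tail. On the other hand, $p$ is the normal end of every flat edge through it, so $p\in\mathcal B$ exactly when $p$ is not a tail. Again exactly one end lies in $\mathcal B$.
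\end{proof}

\end{document}
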